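\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Counting smooth Gorenstein polytopes]{The number of smooth Gorenstein polytopes\\ of given Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\rho\ge2$. We prove that the number of smooth Gorenstein polytopes of dimension $d$ and index $r$ with $d+\rho$ facets is $\exp\bigl((c_\rho+o(1))\,m^{1-1/\rho}\bigr)$ as $m=d-\rho(r-1)$ tends to infinity, uniformly in $r$. The constant $c_\rho$ is explicit in terms of $\zeta(\rho)$. For $r=1$ this counts toric Fano manifolds of Picard number $\rho$. We also prove that almost all of these varieties are towers of projective bundles.
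\end{abstract}

\maketitle

\section{Notation and basic notions}

We write $e_1,\dots,e_\rho$ for the standard basis of $\Z^\rho$, $\one$ for an all-ones vector, and $[\rho]$ for $\{1,\dots,\rho\}$. Inequalities between vectors are componentwise. The coordinate sum of a nonnegative vector $\nu$ is $|\nu|$.

\subsection{Smooth Gorenstein polytopes}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope with facets numbered $1,\dots,n$. Let $u_i$ be the primitive inner normal of facet $i$, and let $s_i$ be the affine function with linear part $u_i$ that vanishes on this facet. The polytope is \emph{smooth} if at each vertex the normals of the facets through it form a lattice basis. It is \emph{Gorenstein of index $r$} if $rP$ has an interior lattice point at lattice distance one from all facets. Equivalently, $s_1=\dots=s_n=1/r$ at some point of $\frac1r\Z^d$. Polytopes are counted up to affine lattice isomorphism.

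Smooth Gorenstein polytopes of index $r$ correspond to toric Fano manifolds whose anticanonical class is divisible by $r$, see \cite{Bat99,LN15}. Accordingly, we call
\[
\rho:=n-d\qquad\text{and}\qquad m:=d-\rho(r-1)=n-\rho r
\]
the \emph{Picard number} and the \emph{Mukai defect} of $P$. The toric case of Mukai's conjecture, due to Casagrande \cite{Cas06}, says that $m\ge0$.

\subsection{Primitive relations}\label{sec:prim}

Let $P$ be smooth and Gorenstein of index $r$. A \emph{relation} is a vector $C\in\Z^n$ with $\sum_iC_iu_i=0$. Its \emph{degree} is the constant value of the function $\sum_iC_is_i$. This is an integer, and it equals $\frac1r\sum_iC_i$.

Following Batyrev \cite{Bat91}, a \emph{primitive collection} is a minimal set $I$ of facets without a common point. The vector $\sum_{i\in I}u_i$ can be written uniquely as $\sum_{k\in K}a_ku_k$, where the $a_k$ are positive integers and the facets in the (possibly empty) set $K$ have a common point. By \cite[Prop.~3.1]{Bat91}, $I$ and $K$ are disjoint. The \emph{primitive relation} of $I$ has the entry $1$ on $I$, the entry $-a_k$ at $k\in K$, and zeros elsewhere. Evaluating at a common point of the facets in $K$ shows that its degree is at least one.

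\subsection{Towers}

We call $P$ a \emph{tower} if its primitive collections are pairwise disjoint. Its toric variety then arises from a point by repeatedly forming the projective bundle of a sum of line bundles \cite[Sect.~4]{Bat91}.

\section{The main results}

\subsection{Counting smooth Gorenstein polytopes}

Gorenstein polytopes are well understood when their index exceeds about half of their dimension. Batyrev and Juny \cite{BJ10} classified those of index at least $d-1$. Their conjecture on lattice pyramids was proved by Nill \cite{Nil24}. His refined conjecture is now a theorem of Knupfer and Nill \cite{KN26}: a Gorenstein polytope of index $r>(d+2)/2$ is a free join. For smooth polytopes one can go further. Lorenz and Nill \cite{LN15} classified them for $r>(d+3)/3$ and found that, apart from simplices, they are enumerated by integer partitions.

This rests on Kleinschmidt's description \cite{Kle88} of smooth complete toric varieties of Picard number two. As $r/d$ decreases, larger Picard numbers occur, and explicit descriptions such as Batyrev's for $\rho=3$ \cite{Bat91} quickly become complicated. We determine the logarithmic size of the classification, and its typical member, for every $\rho$ without carrying it out.

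Let $G_\rho(r,m)$ be the number of smooth Gorenstein polytopes of Picard number $\rho$, index $r$ and Mukai defect $m$. Put
\[
c_\rho:=\rho\left(\frac{\zeta(\rho)}{(\rho-1)^{\rho-1}}\right)^{1/\rho}.
\]

\begin{thm}\label{main}
Fix $\rho\ge2$. As $m\to\infty$, we have uniformly in $r\ge1$
\[
\log G_\rho(r,m)=(c_\rho+o(1))\,m^{1-1/\rho}.
\]
In particular, there are $\exp\bigl((c_\rho+o(1))\,d^{1-1/\rho}\bigr)$ toric Fano manifolds of dimension $d$ and Picard number $\rho$.
\end{thm}

Section~3 contains the proof.

\begin{ex}
The value $c_2=\pi\sqrt{2/3}$ is the constant in the growth of the partition function, as \cite{LN15} leads one to expect. The value $c_3=3\,(\zeta(3)/4)^{1/3}$ is the corresponding constant for plane partitions \cite{Wri31}. So toric Fano $d$-folds of Picard number three have the same logarithmic asymptotics as plane partitions of $d$.
\end{ex}

When the index is proportional to the dimension, no assumption on $\rho$ is needed.

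\begin{cor}\label{linear}
Let $\lambda>2$ be a real number that is not an integer, and let $\rho:=\lfloor\lambda\rfloor$. If $d\to\infty$ and $d/r\to\lambda$, then the logarithm of the number of all smooth Gorenstein polytopes of dimension $d$ and index $r$ is asymptotic to
\[
c_\rho\,\bigl((1-\rho/\lambda)\,d\bigr)^{1-1/\rho}.
\]
\end{cor}

\begin{proof}
For large $d$, a Picard number above $\rho$ would give a negative Mukai defect. Picard number one contributes at most one polytope. Picard number $k$ with $2\le k\le\rho$ has defect asymptotic to $(1-k/\lambda)d$. By Theorem~\ref{main}, the term $k=\rho$ dominates.
\end{proof}

\subsection{The typical smooth Gorenstein polytope}

The lower bound in Theorem~\ref{main} comes from towers. All other polytopes together grow at a strictly smaller rate.

\begin{thm}\label{typical}
For each $\rho\ge2$ there is $\varepsilon>0$ with the following property. For all sufficiently large $m$ and all $r\ge1$, the proportion of non-towers among the polytopes counted by $G_\rho(r,m)$ is at most $\exp(-\varepsilon m^{1-1/\rho})$.
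\end{thm}

Once the index exceeds the defect there are no exceptions, and the count is known up to a bounded factor. Define $a_\rho(m)$ by
\[
\sum_{m\ge0}a_\rho(m)\,q^m=\prod_{k\ge1}(1-q^k)^{-\binom{k+\rho-1}{\rho-2}}.
\]
Thus $a_2(m)$ is the number of partitions of $m$.

\begin{prop}\label{stable}
Let $\rho\ge2$ and $r>m\ge1$. Then every polytope counted by $G_\rho(r,m)$ is a tower. The number $G_\rho(r,m)$ does not depend on $r$ in this range, and
\[
a_\rho(m)/\rho!\ \le\ G_\rho(r,m)\ \le\ a_\rho(m).
\]
\end{prop}

Both statements are proved at the end of Section~3.

\begin{rem}\label{oda}
Oda's conjecture \cite{Oda08} predicts that every smooth polytope $P$ is IDP, that is, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. It is known in dimension three, see \cite{CL26}. It is also known for towers; see \cite{CLL26} for this class, and Remark~\ref{idp} for the short argument. So the proportion of possible coun\-ter\-examples among smooth Gorenstein polytopes of fixed Picard number obeys the bound of Theorem~\ref{typical}.
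\end{rem}

\begin{rem}
These results fall short of the main open problems on smooth Gorenstein polytopes. They do not exclude a counterexample to Oda's conjecture. Since our error terms depend on $\rho$, they also do not give the number of all toric Fano manifolds of a given dimension.
\end{rem}

\section{Proofs of Theorems~\ref{main} and~\ref{typical} and Proposition~\ref{stable}}

Throughout, $\rho\ge2$ is fixed, $m\ge1$, and implied constants depend only on $\rho$. Let $P$ be a smooth Gorenstein polytope of Picard number $\rho$, index $r$ and defect $m$.

For a vertex $q$, let $B(q)$ be the set of the $\rho$ facets that do not contain $q$. If $i\notin B(q)$, exactly one edge at $q$ leaves facet $i$. Passing to its other endpoint adds $i$ to $B(q)$ and removes one element.

We encode $P$ by a matrix. For an integral $\rho\times n$ matrix $\Gamma$ and $b\in\Z^\rho$, put
\[
P(\Gamma,b):=\{s\in\R_{\ge0}^n:\Gamma s=b\},
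\]
with lattice points taken in $\Z^n$. The columns of $\Gamma$ are denoted by $\gamma_1,\dots,\gamma_n$. The \emph{weight} of a column is the sum of the absolute values of its negative entries.

The vertex chosen in the next proof is dual to a special facet in the sense of {\O}bro \cite{Obr07}. Summing lattice distances over all facets is also the idea behind \cite{Cas06}.

\begin{lem}\label{matrix}
We have $P\cong P(\Gamma,b)$, where the rows of $\Gamma$ are primitive relations forming a basis of the lattice of relations, and the following holds.
\begin{enumerate}
\item All entries of $\Gamma$ are at most $1$. Moreover, $b\ge\one$ and $\Gamma\one=rb$.
\item The submatrix $A:=(\gamma_1\cdots\gamma_\rho)$ is lower unitriangular with nonpositive entries off the diagonal, and $[\rho]=B(p)$ for a vertex $p$.
\item No nonempty sum of columns is $\le0$. In particular, every column has a positive entry.
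\item The integral row vector $w:=\one^TA^{-1}$ has entries at least $1$, and $w\gamma_i\le1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a vertex $p$ minimizing $s_1+\dots+s_n$. Number the facets so that $B(p)=[\rho]$ and $s_1(p)\le\dots\le s_\rho(p)$. For $l\in[\rho]$, facet $l$ and the facets through $p$ have no common point. Hence they contain a primitive collection $I_l$, and necessarily $l\in I_l$. Let its primitive relation be the $l$-th row of $\Gamma$, and let $b_l$ be its degree. This gives (1).

We have $\Gamma_{ll}=1$ and $\Gamma_{lk}\le0$ for $k\in[\rho]\setminus\{l\}$. Evaluating at $p$ yields
\[
s_l(p)=b_l+\sum_{k\in[\rho]\setminus\{l\}}|\Gamma_{lk}|\,s_k(p).
\]
So $\Gamma_{lk}\neq0$ forces $s_k(p)<s_l(p)$, hence $k<l$. This proves (2). Consequently, $A^{-1}$ is integral, unitriangular and nonnegative.

The functions $s_{\rho+1},\dots,s_n$ are lattice coordinates centered at $p$, and the equation $\Gamma s=b$ expresses $s_1,\dots,s_\rho$ integrally in terms of them. Thus $P\cong P(\Gamma,b)$. A relation is determined by its first $\rho$ entries, so the rows of $\Gamma$ form a basis of the lattice of relations.

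Suppose that a nonempty sum $\gamma$ of columns is $\le0$. Then $-\gamma=Ax$ with $x=-A^{-1}\gamma\ge0$. This produces a nonzero nonnegative vector in the kernel of $\Gamma$, which is impossible as $P$ is bounded. So (3) holds.

The entries of $w$ are the column sums of $A^{-1}$, so they are at least $1$. For $i\le\rho$ we have $w\gamma_i=1$. For $i>\rho$, take a primitive step along the edge at $p$ that leaves facet $i$. It increases $s_i$ by $1$ and changes $(s_1,\dots,s_\rho)$ by $-A^{-1}\gamma_i$. So it changes $s_1+\dots+s_n$ by $1-w\gamma_i$, which is nonnegative by the choice of $p$.
\end{proof}

We fix such a presentation for each $P$. Note that $I_l=\{i:\Gamma_{li}=1\}$. By (1), the multiset of columns determines $P$ once $r$ is given.

Towers are easy to recognize and to construct in these terms.

\begin{lem}\label{recognize}
The polytope $P$ is a tower if and only if each column of $\Gamma$ has exactly one positive entry. In this case the rows of $\Gamma$ are all the primitive relations of $P$, and they can be reordered so that in each column the negative entries lie below the positive one.
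\end{lem}

\begin{proof}
In a tower the sets $I_l$ are disjoint, so the condition follows from Lemma~\ref{matrix}(3).

Conversely, suppose that $I_1,\dots,I_\rho$ partition the facets. Each $B(q)$ meets each $I_l$, so it is a transversal of this partition. Moving along the edge that leaves facet $i\in I_l$ therefore replaces the element of $B(q)\cap I_l$ by $i$. Hence all transversals occur, and the $I_l$ are the only primitive collections.

Draw an arrow $l\to k$ if some column is positive in row $l$ and negative in row $k$. The columns along a simple directed cycle would have sum $\le0$. So there is no directed cycle, and the required order exists.
\end{proof}

\begin{lem}\label{construct}
Let $\Gamma$ be an integral $\rho\times n$ matrix in which each column has exactly one positive entry, equal to $1$, and only zeros above it. Assume that each row has at least two positive entries, that $e_1,\dots,e_\rho$ occur as columns, and that $\Gamma\one=rb$ for an integral vector $b\ge\one$. Then $P(\Gamma,b)$ is a smooth Gorenstein polytope of index $r$ and dimension $n-\rho$ with $n$ facets. It is a tower, and its primitive relations are the rows of $\Gamma$.
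\end{lem}

\begin{proof}
Let $I_l$ be the set of positions of the positive entries in row $l$. The $l$-th equation reads
\begin{equation}\label{eq:tower}
\sum_{i\in I_l}s_i=b_l+\sum_{i\in I_1\cup\dots\cup I_{l-1}}|\Gamma_{li}|\,s_i.
\end{equation}
So $P(\Gamma,b)$ is bounded, and each of its points has a positive coordinate in every $I_l$. A vertex has at most $\rho$ positive coordinates, so its support is a transversal. Conversely, each transversal selects a unitriangular submatrix, and \eqref{eq:tower} has a positive integral solution on it. Therefore $P(\Gamma,b)$ is a smooth lattice polytope of dimension $n-\rho$.

As $|I_l|\ge2$, each coordinate $s_i$ vanishes at some vertex and is thus the lattice distance from a facet. The lattice point $\one\in rP(\Gamma,b)$ shows that the polytope is Gorenstein of index $r$. Its primitive collections are the $I_l$. Choose a transversal whose columns are $e_1,\dots,e_\rho$. Every facet whose column has a negative entry passes through the corresponding vertex. Hence the rows are the primitive relations.
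\end{proof}

\begin{rem}\label{idp}
Present a tower $P$ by the equations \eqref{eq:tower}, and let $z$ be a lattice point of $kP$ with $k\ge1$. Choose integers $0\le s_i\le z_i$ satisfying \eqref{eq:tower}, successively on $I_1,I_2,\dots,I_\rho$. This is possible because at step $l$ the right side is at most $\sum_{i\in I_l}z_i$. Then $s\in P$ and $z-s\in(k-1)P$. So $P$ is IDP.
\end{rem}

We return to an arbitrary $P$, presented as in Lemma~\ref{matrix}. The next lemma makes our estimates uniform in $r$.

\begin{lem}\label{size}
If $r\le m$, then $n\le(\rho+1)m$ and the total weight of the columns is at most $\rho(\rho+1)m$. If $r>m$, then $P$ is a tower, $b=\one$, and the total weight of the columns is $m$.
\end{lem}

\begin{proof}
Let $r\le m$. Then $n=m+\rho r\le(\rho+1)m$. The entries of $\Gamma$ are at most $1$ and have positive sum, so the total weight is at most $\rho n$.

Let $r>m$. By Lemma~\ref{matrix},
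\[
0\le\sum_i(1-w\gamma_i)=n-r\,wb=m-r(wb-\rho).
\]
Hence $wb=\rho$, so all entries of $w$ and $b$ are $1$. In particular $A$ is the identity matrix. For $i>\rho$, consider the point with $s_i=1$, with $(s_1,\dots,s_\rho)=\one-\gamma_i$, and with all other coordinates zero. It belongs to $P$. If $\gamma_i$ had two positive entries, this point would lie on at least $d+1$ facets, contradicting smoothness. So $P$ is a tower by Lemma~\ref{recognize}. The positive entries of $\Gamma$ sum to $n$ and all entries sum to $\rho r$, so the total weight is $m$.
\end{proof}

Call a column \emph{full} if it has $\rho-1$ negative entries. Full columns account for the main term of the count. The following lemma is the key to the sharp constant: they all have their positive entry in the same row, and their total weight is at most $m$.

\begin{lem}\label{key}
Suppose that $\Gamma$ has a full column whose positive entry is in row $j$. Then all entries of row $j$ are $0$ or $1$. So every full column has the form $e_j-\sum_{l\ne j}\nu_le_l$ with $\nu\in\Z_{\ge1}^{\rho-1}$. With $D:=|b|-\rho\ge0$, we have
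\begin{equation}\label{eq:key}
\sum_{\text{full columns}}\ \sum_{l\ne j}w_l\nu_l\ \le\ m-rD.
\end{equation}
\end{lem}

\begin{proof}
If some column were negative in row $j$, its sum with the given full column would be $\le0$. Lemma~\ref{matrix}(3) excludes this.

Let $\psi$ arise from $w$ by replacing $w_j$ by $1$. As row $j$ is nonnegative, $\psi\gamma_i\le w\gamma_i\le1$ for all $i$. Moreover,
\[
\sum_i(1-\psi\gamma_i)=n-r\,\psi b\le n-r|b|=m-rD.
\]
All terms on the left are nonnegative, and the term of a full column is $\sum_{l\neq j}w_l\nu_l$.
\end{proof}

To count columns we use the standard bound from generating functions. Let $S$ be a countable set with weights $\omega\colon S\to\Z_{\ge1}$, and let $t>0$ and $0<z\le1$. The logarithm of the number of multisets in $S$ with total weight at most $E$ and at most $N$ elements is bounded by
\begin{equation}\label{eq:rankin}
tE+N\log(1/z)+F(t,z),\qquad F(t,z):=\sum_{x\in S}\sum_{h\ge1}\frac{z^h}{h}\exp(-ht\,\omega(x)).
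\end{equation}
Indeed, $\exp F(t,z)$ is the sum of $z^{\text{cardinality}}\exp(-t\cdot\text{weight})$ over all finite multisets. For $z=1$ the restriction on the number of elements can be dropped.

Take $S=\Z_{\ge1}^k$ and $\omega(\nu)=\sum_lv_l\nu_l$ with positive integers $v_l$. Summing geometric series and using $\exp(x)-1\ge x$ gives
\begin{equation}\label{eq:F}
F(t,z)\le\frac{z\,\zeta(k+1)}{v_1\cdots v_k}\,t^{-k}.
\end{equation}
Differentiation shows that for $\theta>0$
\begin{equation}\label{eq:min}
\min_{t>0}\bigl(tE+\theta\,\zeta(\rho)\,t^{1-\rho}\bigr)=\theta^{1/\rho}c_\rho E^{1-1/\rho},
\end{equation}
with the minimum attained at $t=((\rho-1)\theta\zeta(\rho)/E)^{1/\rho}$.

\begin{lem}\label{rest}
Given $r$, $m$ and the multiset of full columns, there are at most $\exp(o(m^{1-1/\rho}))$ possibilities for $P$, uniformly in $r$ and in that multiset.
\end{lem}

\begin{proof}
First consider the columns that have a negative entry but are not full. They occur only if $\rho\ge3$. They have at most $3^\rho$ sign patterns, and the columns with a given pattern are parametrized by $\Z_{\ge1}^k$ for some $1\le k\le\rho-2$. Their total weight is $O(m)$ by Lemma~\ref{size}. Using \eqref{eq:rankin} and \eqref{eq:F} with $z=1$ and $t=m^{-1/(\rho-1)}$, we get $\exp(O(m^{1-1/(\rho-1)}))$ possibilities.

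The remaining columns lie in $\{0,1\}^\rho$. If $r\le m$, their multiplicities can be chosen in at most $(n+1)^{2^\rho}=m^{O(1)}$ ways. If $r>m$, they are standard basis vectors, and their multiplicities are determined by the other columns through $\Gamma\one=r\one$.
\end{proof}

For the lower bound we need the following case of a Tauberian theorem of Hardy and Ramanujan \cite{HR17}. Let $f(t)=\sum_{k\ge0}f_k\exp(-kt)$ with $f_k\ge0$ converge for $t>0$. Suppose that $\log f(t)\sim Kt^{-\alpha}$ as $t\to0$, where $K,\alpha>0$. Then, as $E\to\infty$,
\begin{equation}\label{eq:HR}
\log\sum_{k\le E}f_k\ \sim\ (1+\alpha)\,\alpha^{-\alpha/(1+\alpha)}K^{1/(1+\alpha)}E^{\alpha/(1+\alpha)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{key}, the full columns are described by a row $j$ and a multiset of vectors $\nu\in\Z_{\ge1}^{\rho-1}$ with $\sum|\nu|\le m$. By \eqref{eq:rankin}--\eqref{eq:min}, there are at most $\rho\exp(c_\rho m^{1-1/\rho})$ choices. Lemma~\ref{rest} now gives the upper bound.

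For the lower bound, let $m\ge\rho$ and take a multiset $\{\nu^{(1)},\dots,\nu^{(N)}\}$ in $\Z_{\ge1}^{\rho-1}$ with
\begin{equation}\label{eq:budget}
\sum_{i=1}^N\bigl(|\nu^{(i)}|+1\bigr)\le m-\rho.
\end{equation}
Put $b_1:=\lfloor(N+1)/r\rfloor+1$. Then $rb_1\ge N+2$ and $r(b_1-1)\le N+1$. The integer
\[
m-r(b_1-1)-\sum_{i=1}^N|\nu^{(i)}|
\]
is thus at least $\rho-1$. Choose $\nu^{(0)}\in\Z_{\ge1}^{\rho-1}$ with this coordinate sum. Index the coordinates of these vectors by $l=2,\dots,\rho$, and let $\Gamma$ have the following columns:
\begin{itemize}
\item the vectors $(1,-\nu^{(i)})$ for $i=0,\dots,N$;
\item $rb_1-N-1$ copies of $e_1$;
\item $r+\sum_{i=0}^N\nu^{(i)}_l$ copies of $e_l$ for each $l=2,\dots,\rho$.
\end{itemize}
Then $\Gamma\one=rb$ for $b=(b_1,1,\dots,1)$, and the number of columns is $\rho r+m$. By Lemma~\ref{construct}, $P(\Gamma,b)$ is counted by $G_\rho(r,m)$. Its primitive relations determine $\Gamma$ up to permutations of rows and columns. There are at most $N+1\le m$ candidates for the column of $\nu^{(0)}$. Hence each isomorphism class arises from at most $\rho!\,m$ multisets.

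It remains to count the multisets satisfying \eqref{eq:budget}. For the weight $|\nu|+1$, the generating function $f$ of all finite multisets satisfies
\[
t^{\rho-1}\log f(t)=\sum_{h\ge1}\frac{\exp(-ht)}{h}\left(\frac{t}{\exp(ht)-1}\right)^{\rho-1}.
\]
The $h$-th term is at most $h^{-\rho}$ and tends to $h^{-\rho}$ as $t\to0$. So $\log f(t)\sim\zeta(\rho)t^{1-\rho}$. By \eqref{eq:HR}, the number of multisets is $\exp((c_\rho+o(1))m^{1-1/\rho})$. It does not depend on $r$, so the lower bound is uniform.

For $r=1$ we have $m=d$, which gives the last assertion.
\end{proof}

For Theorem~\ref{typical} we need an additional restriction on the full columns of a non-tower. It comes from one more primitive relation.

\begin{lem}\label{extra}
In the situation of Lemma~\ref{key}, assume that $w_l=1$ for all $l\neq j$. Then $\gamma_l=e_l$ for all $l\in[\rho]\setminus\{j\}$. If moreover $P$ is not a tower, then some primitive relation has a negative entry at a position in $[\rho]\setminus\{j\}$.
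\end{lem}

\begin{proof}
For $l\in[\rho]$ we have $1=w\gamma_l=w_l-\sum_{k\ne l}w_k|\Gamma_{kl}|$. This gives the first claim.

We will use a standard fact, compare \cite{Bat91}: a relation $C$ is a sum of primitive relations if the facets at which it is negative have a common point. To see this, split $C=C^+-C^-$ into its positive and negative parts. Start with $C^+$, and subtract a primitive relation whenever the support of the current vector contains its primitive collection. The vector stays nonnegative and its coordinate sum decreases. So we end with a vector $a$ supported on facets with a common point, and $\sum_ia_iu_i=\sum_iC_i^-u_i$. As the normal fan is simplicial, $a=C^-$.

Suppose now that all primitive relations are nonnegative on $[\rho]\setminus\{j\}$. We show that $P$ is a tower.

Let $q$ be a vertex. By smoothness, a relation is determined by its entries on $B(q)$, and these are arbitrary. So the columns $\gamma_k$ with $k\in B(q)$ form a basis of $\Z^\rho$. For $k\in B(q)$, consider the relation with entry $1$ at $k$ and zeros on the rest of $B(q)$. Its $l$-th entry is the coefficient of $\gamma_k$ in the expansion of $\gamma_l$ in this basis. By the fact above, it is a sum of primitive relations. We conclude:
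\begin{equation}\label{eq:nonneg}
\text{each $e_l$ with $l\neq j$ has nonnegative coordinates in the basis $(\gamma_k)_{k\in B(q)}$.}
\end{equation}
Since row $j$ is nonnegative, these expansions only use columns with $k\notin I_j$. At least $\rho-1$ such columns are needed. As $B(q)$ meets $I_j$, it contains exactly one element of $I_j$. This holds for every vertex $q$.

Assume that a column $\gamma_i$ has two positive entries. Then $i>\rho$. There are two cases.

First, let $i\in I_j\cap I_l$ for some $l\ne j$. Choose a vertex $q$ on all facets in $I_l\setminus\{i\}$. Then $B(q)\cap I_j=\{i\}$. Distinct primitive collections do not contain each other, so there is $i'\in I_j\setminus I_l$. Moving from $q$ along the edge that leaves facet $i'$ must replace $i$ by $i'$ in $B(q)$. The new vertex lies on all facets in $I_l$, a contradiction.

Second, let $i\notin I_j$. Then $\gamma_i=\sum_{k\in[\rho]\setminus\{j\}}\Gamma_{ki}\gamma_k$. Along the edge at $p$ that leaves facet $i$, the coordinate $s_k$ changes at the rate $-\Gamma_{ki}$ for $k\in[\rho]$. So the edge ends at a vertex $q$ with $B(q)=([\rho]\setminus\{l\})\cup\{i\}$, where $l\neq j$ and $\Gamma_{li}=1$. The expansion
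\[
e_l=\gamma_i-\sum_{k\in[\rho]\setminus\{j,l\}}\Gamma_{ki}\gamma_k
\]
has a negative coefficient, because $\gamma_i$ has a second positive entry. This contradicts \eqref{eq:nonneg}.

So every column has exactly one positive entry, and Lemma~\ref{recognize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
Write $M:=m^{1-1/\rho}$. We show that non-towers give rise to at most $\exp((c'+o(1))M)$ multisets of full columns, for some $c'<c_\rho$ depending only on $\rho$. By Lemma~\ref{rest} and Theorem~\ref{main}, this suffices.

We may assume that there are $N\ge1$ full columns, and we may fix their positive row $j$. We use the notation of Lemma~\ref{key}. Choose $\eta\in(0,1)$ with $2^{-1/\rho}c_\rho+\eta\log2<c_\rho$.

\smallskip
\emph{Case 1: $w_l\ge2$ for some $l\ne j$.} By \eqref{eq:key}, we have $\sum(|\nu|+\nu_l)\le m$. For each $l$, the estimates \eqref{eq:rankin}--\eqref{eq:min} leave at most $\exp(2^{-1/\rho}c_\rho M)$ multisets.

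\smallskip
\emph{Case 2: $N\le\eta M$.} The same estimates, with weight $|\nu|$ and $z=1/2$, leave at most $\exp((2^{-1/\rho}c_\rho+\eta\log2)M)$ multisets.

\smallskip
\emph{Case 3: $rD\ge\eta^2m$.} Here \eqref{eq:key} gives $\sum|\nu|\le(1-\eta^2)m$. This leaves at most $\exp((1-\eta^2)^{1-1/\rho}c_\rho M)$ multisets.

\smallskip
\emph{Case 4: none of the above holds.} By Lemma~\ref{extra}, there are a primitive relation $C$ and $k\in[\rho]\setminus\{j\}$ with $C_k<0$. We may fix $k$. Write $C=\kappa\Gamma$ with an integral row vector $\kappa$. For $l\in[\rho]\setminus\{j\}$ we have $\kappa_l=C_l\le1$, and $\kappa_k\le-1$.

The degree $\kappa b$ of $C$ is positive, so $-\kappa_jb_j\le|b|=\rho+D$. Row $j$ consists of zeros and ones and has sum $rb_j$, so $N\le rb_j$. Therefore
\[
-\kappa_j\le\rho+\frac{D}{b_j}\le\rho+\frac{rD}{N}\le\rho+\eta\,m^{1/\rho}.
\]
Put $H:=\lceil\rho+1+\eta\,m^{1/\rho}\rceil$. The entry of $C$ at a full column is $\kappa_j-\sum_{l\neq j}\kappa_l\nu_l$, and it is at most $1$. Hence every full column satisfies
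\begin{equation}\label{eq:cone}
\nu_k\le H+\sum_{l\ne j,k}\nu_l.
\end{equation}

Apply \eqref{eq:rankin} to the set of $\nu\in\Z_{\ge1}^{\rho-1}$ satisfying \eqref{eq:cone}, with weight $|\nu|$, with $z=1$, and with $t=((\rho-1)\zeta(\rho)/m)^{1/\rho}$. Compared with all of $\Z_{\ge1}^{\rho-1}$, the value of $F(t,1)$ drops by at least
\[
\sum_{\nu\text{ violating }\eqref{eq:cone}}\exp(-t|\nu|)
=\frac{\exp(-tH)}{(\exp(t)-1)\,(\exp(2t)-1)^{\rho-2}}.
\]
The product $tH$ stays bounded as $m\to\infty$. So for large $m$ this expression is at least $\beta M$, where $\beta>0$ depends only on $\rho$. By \eqref{eq:F} and \eqref{eq:min}, at most $\exp((c_\rho-\beta)M)$ multisets remain.

\smallskip
In each case the constant is smaller than $c_\rho$ and independent of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
By Lemma~\ref{size}, $P$ is a tower, $b=\one$, and the columns have total weight $m$. Call a vector in $\Z^\rho$ \emph{admissible} if it has positive weight and exactly one positive entry, equal to $1$, with only zeros above it. By Lemma~\ref{recognize}, after reordering the rows, the columns of positive weight form a multiset of admissible vectors of total weight $m$. This multiset determines the other columns through $\Gamma\one=r\one$.

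Conversely, any such multiset has at most $m<r$ elements. So there is a unique way to add copies of $e_1,\dots,e_\rho$ such that $\Gamma\one=r\one$, and each $e_l$ is added at least once. Each row then has at least $r\ge2$ positive entries, and there are $\rho r+m$ columns. By Lemma~\ref{construct}, $P(\Gamma,\one)$ is counted by $G_\rho(r,m)$.

The rows are the primitive relations, so two multisets give isomorphic polytopes if and only if they differ by a permutation of the rows. This description does not involve $r$, and each isomorphism class comes from between $1$ and $\rho!$ multisets. The number of admissible vectors of weight $k\ge1$ is
\[
\sum_{l=1}^{\rho-1}\binom{k+l-1}{k}=\binom{k+\rho-1}{\rho-2}.
\]
Hence there are exactly $a_\rho(m)$ multisets.
\end{proof}

\end{document}
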